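\documentclass[a4paper,runningheads]{llncs}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts}

\newcommand\cc{\ensuremath{\mathbb{C}}}
\newcommand\zz{\ensuremath{\mathbb{Z}}}
\newcommand\vpspace{\ensuremath{\mathsf{VPSPACE}}}
\newcommand\uvpspace{\ensuremath{\mathsf{Uniform\ VPSPACE}^0}}
\newcommand\uvpnb{\ensuremath{\mathsf{Uniform\ VP}^0_{\mathsf{nb}}}}
\newcommand\parc{\ensuremath{\mathsf{PAR}_{\cc}}}
\newcommand\pc{\ensuremath{\mathsf{P}_{\cc}}}
\newcommand\npc{\ensuremath{\mathsf{NP}_{\cc}}}
\newcommand\parczero{\ensuremath{\mathsf{PAR}_{\cc}^0}}
\newcommand\pczero{\ensuremath{\mathsf{P}_{\cc}^0}}
\newcommand\pspace{\ensuremath{\mathsf{PSPACE}}}
\newcommand\p{\ensuremath{\mathsf{P}}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{Orders of vanishing and the VPSPACE transfer theorem over the complex
  field}
\author{Claude}
\date{Autonomous unpublished manuscript}
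\titlerunning{Orders of vanishing and the VPSPACE transfer theorem}

\begin{document}

\maketitle

\noindent\textbf{Abstract.}
We give an elementary proof of the transfer theorem of Koiran and
Perifel~\cite{KPcomplex}: if uniform constant-free \vpspace\ families have
uniform circuits of polynomial size, then $\parczero=\pczero$. Replacing each
test ``$y=0$?'' by the fraction $\eps/(\eps+y^2)$ turns a \parczero\ problem
into the question whether a \vpspace\ polynomial vanishes to even order at the
origin. This order can be read, one bit at a time, from polynomially many
\vpspace\ tests. The proof uses no sign conditions, no quantifier elimination
and no algebraic geometry.

\noindent{\em Keywords:} algebraic complexity, Blum-Shub-Smale model,
Valiant's model, transfer theorem, order of vanishing.

\section{Introduction}

Valiant's model~\cite{valiant} measures the cost of evaluating polynomials,
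while the model of Blum, Shub and Smale~\cite{BSS,BCSS} measures the cost of
deciding properties of tuples of numbers. A transfer theorem turns efficient
algorithms in one model into efficient algorithms in the other. Koiran and
Perifel proved such theorems for \vpspace, the class of polynomial families
whose coefficients are computable in polynomial space, first over the
reals~\cite{KPreal} and then over \cc~\cite{KPcomplex}. The complex version
says that an efficient evaluation of \vpspace\ families would bring parallel
polynomial time, \parc, down to \pc. The purpose of this paper is to give a
simpler proof of it.

The proof in~\cite{KPcomplex}, the only one known to us, follows a strategy
from~\cite{koiran2000}. It lists all the polynomials that the parallel circuit
might test, enumerates their satisfiable sign conditions in polynomial space by
the algorithm of~\cite{FGM}, and locates the input among them by binary search.
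Each step of the search tests membership in an exponential union of varieties.
This takes two divide-and-conquer constructions, which rest on generic linear
combinations and on bounds for quantifier elimination.

We never determine the sign condition of the input. Instead we remove all the
test gates at once, by substituting for each of them the map
$$y\longmapsto\frac{\eps}{\eps+y^2},$$
with the same indeterminate $\eps$ everywhere. On every input, the new circuit
computes a rational function of $\eps$ whose value at $0$ is the original
answer. Acceptance thus depends only on an order of vanishing, which is an
integer with polynomially many bits. Each of these bits is given by testing
whether a univariate polynomial is zero, and a pigeonhole argument shows that
$n+3$ explicit evaluation points suffice for this. Every step is proved below,
and the references serve only for attribution.

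Several ingredients have a history. Degenerate cases are handled through the
lowest nonzero coefficient in an auxiliary variable in Mulmuley's rank
algorithm~\cite{mulmuley} and in Canny's generalised characteristic
polynomial~\cite{canny}. Discontinuous gates are approximated by rational
functions in~\cite{BRS}. The use of fast-growing integers as generic points,
justified by the pigeonhole principle, goes back to Strassen~\cite{strassen}.
Our Lemma~\ref{lem_points} is a variant of the correct test sequences of Heintz
and Schnorr~\cite{HS}, of the Witness Theorem of~\cite{BCSS} and of Koiran's
explicit sequences~\cite{koiran_const,koiran_dim}; we claim no novelty for its
statement. Lemma~\ref{lem_depth} is from~\cite{KPreal}. What we have not found
elsewhere is the reduction of \parczero\ to an order of vanishing
(Proposition~\ref{prop_parity}) and the resulting proof of the theorem.

Two recent developments should be mentioned. B\"urgisser~\cite{burgisser}
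derives $\pc=\npc$ from the collapse of the uniform constant-free versions of
$\mathsf{VP}$ and $\mathsf{VNP}$. His proof uses resultants and witness
sequences, and concerns \npc\ rather than \parc. Moreover, as reported
in~\cite{prunescu}, two preprints of 2026 give superpolynomial lower bounds for
the permanent. Such bounds refute the hypothesis of the transfer theorem. We
make no use of them. As in~\cite{KPcomplex}, the transfer theorem is deduced
from an unconditional simulation (Theorem~\ref{th_tests}), whose content does
not depend on the truth of that hypothesis.

\medskip
\noindent{\bf Organization of the paper}. Section~\ref{sec_notions} fixes the
two models of computation. In Section~\ref{sec_vpspace} we define \vpspace,
prove the one property of it that we need, and state the main theorem.
Section~\ref{sec_points} provides the evaluation points. In
Section~\ref{sec_proof} we remove the test gates, compute the order of
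vanishing and conclude.

\section{Notations and Preliminaries}\label{sec_notions}

The \emph{weight} $\|f\|$ of a polynomial with integer coefficients is the sum
of the absolute values of these coefficients. It satisfies
$\|f\pm g\|\leq\|f\|+\|g\|$ and $\|fg\|\leq\|f\|\,\|g\|$. For a univariate
polynomial $f$, the \emph{order} $\ord f$ is the least exponent occurring in
$f$, with $\ord 0=\infty$. We write $\bar X=(X_1,\dots,X_n)$ for a tuple of
variables and $\bar x$ for a point of $\cc^n$.

\subsection{The Blum-Shub-Smale Model}

We work with the circuit definitions used in~\cite{KPcomplex}. A
\emph{constant-free algebraic circuit} is an acyclic network of gates with one
designated output. Its sources carry a variable or the constant $1$. Every other
gate is either a binary operation $+$, $-$, $\times$, or a unary \emph{test
gate}, which returns $1$ if its argument is zero and $0$ otherwise. (Allowing
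the constant $1$ is harmless, since it is the result of testing $X_1-X_1$.) A
family $(C_n)$ whose outputs are test gates decides the language
$A\subseteq\bigcup_n\cc^n$ made of the points $\bar x\in\cc^n$ with
$C_n(\bar x)=1$.

The family is \p-uniform if a Turing machine prints $C_n$ in time polynomial in
$n$, and \pspace-uniform if it does so in work space polynomial in $n$. In the
second case gates have names of polynomial length, and the label and arguments
of a gate can be found in polynomial space. The class \pczero\ consists of the
languages decided by \p-uniform families of polynomial size, and \parczero\ of
those decided by \pspace-uniform families of polynomial depth. Clearly
$\pczero\subseteq\parczero$. One obtains \pc\ and \parc\ by giving the circuits
a fixed finite tuple of complex constants as additional inputs.

\subsection{Valiant's Model}

A circuit with no test gate is called \emph{arithmetic}. Each of its gates
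computes a polynomial with integer coefficients. A family $(f_n)$ belongs to
\uvpnb\ if it is computed by a \p-uniform family of constant-free arithmetic
circuits of polynomial size. No restriction is placed on the degree.

\section{The Class VPSPACE}\label{sec_vpspace}

\subsection{Definition}

\begin{definition}[\cite{KPreal,KPcomplex}]
  A family $(f_n)$ of polynomials with integer coefficients is in \uvpspace\
  when, for some polynomial $p$:
  \begin{enumerate}
  \item $f_n$ has at most $p(n)$ variables, degree at most $2^{p(n)}$, and
    coefficients of at most $2^{p(n)}$ bits;
  \item given $n$ in unary, and an exponent vector $\alpha$ and an index $i$ in
    binary, one can compute in polynomial space the sign of the coefficient of
    $f_n$ with exponent $\alpha$, and the $i$-th bit of its absolute value.
  \end{enumerate}
\end{definition}

\subsection{Circuits of Polynomial Depth}

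The following lemma is one half of the characterization of \uvpspace\
in~\cite{KPreal}. It amounts to schoolbook arithmetic, and we include a proof
for completeness.

\begin{lemma}\label{lem_depth}
  A \pspace-uniform family of constant-free arithmetic circuits, of polynomial
  depth and with polynomially many variables, computes a \uvpspace\ family.
\end{lemma}

\begin{proof}
  By induction, in a circuit of depth $h$ every gate computes a polynomial of
  degree at most $2^h$ and weight at most $2^{2^h}$. This gives the first
  condition.

  Write $g_\alpha$ for the coefficient with exponent $\alpha$ at gate $g$. For
  $c\in\zz$, let $c[k]=\lfloor c/2^k\rfloor\bmod 2$ be the $k$-th digit of $c$
  in two's complement. We compute $g_\alpha[K]$, for $K\leq 2^h+1$, by
  recursion on $g$. Sources are immediate. For the other gates put
  $$s_k=u_\alpha[k]\pm v_\alpha[k]\ \mbox{ if } g=u\pm v,\qquad
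  s_k=\sum_{\beta+\gamma=\alpha}\ \sum_{i+j=k}u_\beta[i]\,v_\gamma[j]
  \ \mbox{ if } g=u\times v.$$
  Then $g_\alpha\equiv\sum_{k\leq K}s_k2^k\pmod{2^{K+1}}$. So we start with a
  carry $c=0$, set $c\leftarrow\lfloor(c+s_k)/2\rfloor$ for $k=0,\dots,K-1$, and
  return $(c+s_K)\bmod 2$. The counters, the sums $s_k$ and the carry, which is
  bounded by $\max_k|s_k|$, have polynomially many bits. The recursion has depth
  at most $h$, so the total space is polynomial.

  Finally, $g_\alpha<0$ exactly when $g_\alpha[2^h+1]=1$. The bits of
  $|g_\alpha|$ are then obtained by applying the procedure to $g$ or to
  $0-g$.\qed
\end{proof}

We can now state the theorem of Koiran and Perifel.

\begin{theorem}[main theorem]\label{th_transfer}
  If $\uvpspace=\uvpnb$, then $\parczero=\pczero$.
\end{theorem}

As observed in~\cite{KPcomplex}, the conclusion also yields $\parc=\pc$, because
the constants of a circuit can be regarded as part of its input.

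\section{Testing a Specialized Polynomial for Zero}\label{sec_points}

Let $F\in\zz[\bar X,T]$. Given $\bar x\in\cc^n$, we want to know whether
$F(\bar x,T)$ is the zero polynomial. Its degree will be exponential, so we
cannot afford more evaluation points than it has roots. However, $F(\bar x,T)$
depends on only $n$ parameters, and this prevents it from vanishing at $n+3$
fast-growing integers. The idea of the proof is that such roots would give short
descriptions to too many integers.

\begin{lemma}\label{lem_points}
  Let $r=n+3$, let $D\geq r$ be an integer, and put
  $$L=D^{3r},\qquad t_j=2^{L^j}\quad(0\leq j<r).$$
  Let $F\in\zz[\bar X,T]$ have degree less than $D$ and weight at most $2^D$.
  For every $\bar x\in\cc^n$, the polynomial $F(\bar x,T)$ is zero if and only
  if $F(\bar x,t_j)=0$ for all $j<r$.
\end{lemma}

\begin{proof}
  Write $F=\sum_iF_i(\bar X)T^i$. Suppose that $F(\bar x,T)$ is nonzero and
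  vanishes at every $t_j$. Its degree $m$ satisfies $1\leq m<D$. Set
  $z=1/F_m(\bar x)$ and
  $$G(\bar X,Z,T)=-Z\sum_{i<m}F_i(\bar X)T^i.$$
  Then $t_j^m=G(\bar x,z,t_j)$ for all $j$. Moreover, $G$ has degree less than
  $m$ in $T$, degree at most $D$ in $(\bar X,Z)$, and weight at most $2^D$.

  Take any integer $a$ with $0\leq a<2^{L^r}$. It is a sum of distinct powers
  $2^e$ with $e<L^r$, and $2^e=t_0^{e_0}\cdots t_{r-1}^{e_{r-1}}$, where the
  $e_j$ are the digits of $e$ in base $L$. Hence $a$ is the value at
  $\bar t=(t_0,\dots,t_{r-1})$ of a polynomial in
  $\bar T=(T_0,\dots,T_{r-1})$ of total degree at most $\rho=r(L-1)$ and of
  weight at most $L^r\leq2^\rho$.

  We rewrite this polynomial in rounds. In one round, in each monomial that is
  divisible by some $T_j^m$, we replace one such factor by $G(\bar X,Z,T_j)$.
  The value at $(\bar x,z,\bar t)$ remains $a$. Every replacement lowers the
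  total degree in $\bar T$ of the monomial concerned, so after $\rho$ rounds no
  factor $T_j^m$ is left. A round adds at most $D$ to the degree in
  $(\bar X,Z)$, and multiplies the weight by at most $2^D$. Therefore
  $a=P(\bar x,z,\bar t)$ for some $P\in\zz[\bar X,Z,\bar T]$ with
  $$\deg_{T_j}P<D,\qquad \deg_{(\bar X,Z)}P\leq\rho D<rDL,\qquad
  \|P\|\leq2^{\rho(D+1)}<2^{2rDL-1}.$$

  These bounds allow at most $D^r(rDL)^{n+1}$ monomials, and at most $2^{2rDL}$
  values for each coefficient. Since $n+2=r-1$ and $r\leq D$, the number of such
  polynomials $P$ is at most $2^E$, where
  $$E=2D^r(rDL)^{r-1}\leq 2D^{3r-2}L^{r-1}<L^r.$$
  They cannot take $2^{L^r}$ distinct values at the single point
  $(\bar x,z,\bar t)$. This contradiction proves one implication, and the other
  is obvious.\qed
\end{proof}

\section{Proof of the Main Theorem}\label{sec_proof}

\subsection{Removing the Test Gates}

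We first show that a \parczero\ problem is described by a single family of
polynomials with one extra variable.

\begin{proposition}\label{prop_parity}
  For every $A\in\parczero$ there is a \uvpspace\ family $(F_n(\bar X,T))$ such
  that, for all $\bar x\in\cc^n$, the polynomial $F_n(\bar x,T)$ is nonzero and
  $$\bar x\in A\iff\ord F_n(\bar x,T)\mbox{ is even.}$$
\end{proposition}

\begin{proof}
  Let $(C_n)$ be a \pspace-uniform family of polynomial depth deciding $A$. To
  each gate $g$ of $C_n$ we attach a numerator $N_g$ and a denominator $Q_g$ in
  $\zz[\bar X,\eps]$, as follows.
  $$\begin{array}{l@{\qquad}l@{\qquad}l}
    \mbox{gate } g & N_g & Q_g\\ \hline
    \mbox{source } X_i \mbox{ or } 1 & X_i \mbox{ or } 1 & 1\\
    u\pm v & N_uQ_v\pm N_vQ_u & Q_uQ_v\\
    u\times v & N_uN_v & Q_uQ_v\\
    \mbox{test } u=0? & \eps Q_u^2 & \eps Q_u^2+N_u^2
  \end{array}$$
  Fix $\bar x\in\cc^n$. We claim that $Q_g(\bar x,\eps)$ is a nonzero
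  polynomial, that the rational function
  $R_g=N_g(\bar x,\eps)/Q_g(\bar x,\eps)\in\cc(\eps)$ has no pole at $0$, and
  that $R_g(0)$ is the value of $g$ on input $\bar x$.

  The claim is clear for sources, and it is preserved by sums, differences and
  products. Let $g$ be a test gate with argument $u$, and consider
  $\eps+R_u^2$.
  \begin{itemize}
  \item If $R_u(0)\neq0$, then $\eps+R_u^2$ has a nonzero value at $0$. So
    $\eps/(\eps+R_u^2)$ takes the value $0$ there.
  \item If $R_u(0)=0$, then $R_u=\eps S$ where $S$ has no pole at $0$, and
    $\eps+R_u^2=\eps(1+\eps S^2)$. So $\eps/(\eps+R_u^2)=1/(1+\eps S^2)$ takes
    the value $1$ at $0$.
  \end{itemize}
  In both cases $Q_g(\bar x,\eps)=Q_u(\bar x,\eps)^2(\eps+R_u^2)$ is nonzero and
  $R_g=\eps/(\eps+R_u^2)$. The claim follows by induction.

  Let $N$ and $Q$ be the polynomials attached to the output gate, and define
  $$F_n(\bar X,T)=N(\bar X,T^2)+T\,Q(\bar X,T^2).$$
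  Put $q=\ord Q(\bar x,\eps)$, which is finite. If $\bar x\in A$, the output
  fraction has value $1$ at $0$. Then $\ord N(\bar x,\eps)=q$, so
  $\ord F_n(\bar x,T)=2q$. If $\bar x\notin A$, the fraction has value $0$. Then
  $\ord N(\bar x,\eps)\geq q+1$, so $\ord F_n(\bar x,T)=2q+1$.

  The table replaces each gate of $C_n$ by a fixed number of arithmetic gates.
  Thus $(F_n)$ is computed by a \pspace-uniform family of constant-free
  arithmetic circuits of polynomial depth, and it lies in \uvpspace\ by
  Lemma~\ref{lem_depth}.\qed
\end{proof}

The square is what allows a single $\eps$ to serve at all depths. An error
$O(\eps)$ inherited from earlier tests becomes $O(\eps^2)$, which is negligible
next to $\eps$.

\subsection{Finding the Order of Vanishing}

The algorithms below are of the kind introduced by Koiran and Perifel.

\begin{definition}[\cite{KPcomplex}]
  Let $(H_n)$ be a \uvpspace\ family. Allow the $n$-th circuit of a family to
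  use additional gates which, on arguments $\bar a$, return $1$ if
  $H_n(\bar a)=0$ and $0$ otherwise. A \p-uniform family of constant-free
  algebraic circuits of polynomial size with such gates is called a
  \emph{polynomial-time algorithm with \uvpspace\ tests}.
\end{definition}

To find an order of vanishing we give each bit of the exponent of $T$ its own
variable, a standard device (see for instance~\cite{KPinterp}). Setting such a
variable to $0$ erases the terms in which that bit is $1$.

\begin{proposition}\label{prop_order}
  Let $(F_n(\bar X,T))$ be a \uvpspace\ family. Some polynomial-time algorithm
  with \uvpspace\ tests computes the binary digits of $\ord F_n(\bar x,T)$ for
  every $\bar x\in\cc^n$ such that $F_n(\bar x,T)$ is nonzero.
\end{proposition}

\begin{proof}
  Let $r=n+3$. Choose a polynomial $d=d(n)$ with coefficients in $\mathbb{N}$
  such that $D=2^d$ satisfies $D\geq r$, $\deg F_n<D$ and $\|F_n\|\leq2^D$. For
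  $0\leq i<D$, write $i=\sum_{k<d}i_k2^k$ in binary and let $F_{n,i}(\bar X)$ be
  the coefficient of $T^i$ in $F_n$. Define
  $$H_n(\bar X,T,Y_0,\dots,Y_{d-1})=\sum_{i<D}F_{n,i}(\bar X)\,T^i\,
  Y_0^{i_0}\cdots Y_{d-1}^{i_{d-1}}.$$
  The coefficient of $\bar X^\alpha T^i\bar Y^\beta$ in $H_n$ is that of
  $\bar X^\alpha T^i$ in $F_n$ if $\beta=(i_0,\dots,i_{d-1})$, and is zero
  otherwise. Hence $(H_n)$ is in \uvpspace.

  For $\bar y\in\{0,1\}^d$, the polynomial $H_n(\bar X,T,\bar y)$ is the sum of
  those terms $F_{n,i}(\bar X)T^i$ for which $i_k\leq y_k$ for all $k$. In
  particular it satisfies the degree and weight bounds of
  Lemma~\ref{lem_points}.

  Let $\omega=\sum_{k<d}\omega_k2^k$ be the order of $F_n(\bar x,T)$, and put
  $$\bar y^{(k)}=(\underbrace{1,\dots,1}_{k},0,\omega_{k+1},\dots,
  \omega_{d-1}).$$
  If $\omega_k=0$, the nonzero term $F_{n,\omega}(\bar x)T^\omega$ is present in
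  $H_n(\bar x,T,\bar y^{(k)})$. If $\omega_k=1$, every index $i$ that is kept
  satisfies $i\leq\sum_ly^{(k)}_l2^l<\omega$, so $H_n(\bar x,T,\bar y^{(k)})$ is
  the zero polynomial. By Lemma~\ref{lem_points},
  \begin{equation}\label{eq_bit}
    \omega_k=1\iff H_n(\bar x,t_j,\bar y^{(k)})=0\ \mbox{ for all } j<r.
  \end{equation}

  The algorithm first computes the $t_j$: we have $t_0=1+1$, and $t_{j+1}=t_j^L$
  is obtained from $t_j$ by $3dr$ squarings, since $L=2^{3dr}$. Then, for
  $k=d-1,\dots,0$, it computes $\omega_k$ as the product of the results of the
  $r$ tests in~(\ref{eq_bit}). This is possible because $\bar y^{(k)}$ involves
  only digits that are already known. The resulting circuit is \p-uniform, with
  $dr$ tests of $H_n$ and $O(dr^2)$ other gates.\qed
\end{proof}

\subsection{Deciding PAR$_{\cc}$ Problems}

\begin{theorem}\label{th_tests}
  Every language in \parczero\ is decided by a polynomial-time algorithm with
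  \uvpspace\ tests.
\end{theorem}

\begin{proof}
  Take the family $(F_n)$ of Proposition~\ref{prop_parity}. Compute the digits
  of $\ord F_n(\bar x,T)$ by Proposition~\ref{prop_order}, and accept if the
  least significant one is $0$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th_transfer}]
  Let $A\in\parczero$, and let $(H_n)$ be the family tested by the algorithm of
  Theorem~\ref{th_tests}. By hypothesis, $(H_n)$ has \p-uniform constant-free
  arithmetic circuits of polynomial size. Replace each test of $H_n$ by a copy
  of its circuit followed by an ordinary test gate. This gives a \p-uniform
  family of constant-free algebraic circuits of polynomial size deciding $A$.
  Hence $\parczero\subseteq\pczero$, and the two classes are equal.\qed
\end{proof}

\begin{remark}
  The only property of \cc\ that we have used is that it is a field of
  characteristic zero. Both theorems therefore hold, with the same proofs, for
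  circuits with equality tests over any such field, whether or not it is
  algebraically closed.
\end{remark}

\end{document}
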